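\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\noindent{\it Proof.} }{\hfill$\square$\medskip}
\newcommand{\g}{\mathfrak g}
\newcommand{\gR}{\mathfrak g_{\mathbb R}}
\newcommand{\s}{\mathfrak s}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\noindent{\Large The Number of Left Invariant Contact Structures\\ on a Lie Group}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

Throughout, $\gR$ is the Lie algebra of a connected real Lie group of
dimension $2n+1$. The left invariant contact forms on the group are the linear
forms $\alpha$ on $\gR$ with $\alpha\wedge(d\alpha)^n\neq0$. A left invariant
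\emph{contact structure} is such a form taken up to a nonzero scalar. Two
structures are \emph{conjugate} if an inner automorphism of $\gR$ carries one
to the other, and \emph{isomorphic} if some automorphism does. We write
$c=c(\gR)$ for the number of conjugacy classes and $N=N(\gR)$ for the number of
isomorphism classes.

Khakimdjanov, Goze and Medina \cite[Theorems 4 and 5]{KGM} characterized the
filiform Lie algebras which carry a contact form, and proved that $N=1$ for
them. They also report a direct check of this uniqueness for nilpotent algebras
of dimension at most $7$. The existence problem was pursued in \cite{Mi} and
\cite{Di}. Uniqueness for all nilpotent algebras follows from the description
of flat coadjoint orbits by Moore and Wolf \cite{MW}. Yakimova \cite{Ya}
observed that uniqueness holds for every algebraic Lie algebra over an
algebraically closed field of characteristic zero.

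Over $\R$ uniqueness fails, already for $\mathfrak{sl}_2(\R)$. The numbers $c$
and $N$ are finite, and their analogues for exact symplectic forms have been
computed for particular families, as in \cite{DMS}. We know of no earlier bound
for all Lie groups, apart from the general estimates for the components of a
real semialgebraic set, which grow faster than any exponential.

Here we remove the filiform hypothesis altogether and find the optimal
statement in every dimension. Our main result (Theorem \ref{main}) is that
\[
c\le 2^n,\qquad
N\le N_n:=\begin{cases}
2^{n/2}& n\text{ even},\\
2& n=1,\\
3\cdot2^{(n-3)/2}& n\ge3\text{ odd},
\end{cases}
\]
and that $N\le2^{\lfloor n/2\rfloor}$ for solvable groups. All three bounds are
attained for every $n$.

Section 1 describes the complex contact forms as a homogeneous space and
studies its isotropy group. The starting point is the one of \cite{Ya}, with
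the relative invariants of Sato and Kimura \cite{SK}. The uniqueness theorem of
\cite{KGM} is recovered there (Corollary \ref{unique}).

Section 2 counts the real points by the classical method of Galois cohomology
\cite{BS,Se}. We obtain two bounds $2^a$ and $2^b$ for $N$, and an isotropic
subspace of $d\alpha$ shows that $a+b$ is at most about $n$. A study of the
borderline cases and a family of examples then give the exact maximum.

Section 3 gives the corresponding sharp bounds for symplectic Lie algebras.

Brackets of basis vectors which are not listed, and do not follow by
antisymmetry, are zero.

\section{Contact forms as a homogeneous space}

We assume that $\gR$ has a contact form. Let $\g$ be its complexification and
$\sigma$ the complex conjugation. Write
$\beta\wedge(d\beta)^n=P(\beta)\,\mathrm{vol}$, so that $P$ is a real
homogeneous polynomial of degree $n+1$ on $\g^*$. Put $X=\{P\ne0\}\subset\g^*$
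and $Y=X/\C^*$. Let $G$ be the Zariski closure in $\operatorname{Aut}\g$ of the
group of inner automorphisms, and let $\widehat G=\C^*\times G$. The group $G$
is connected and defined over $\R$. It acts trivially on the center of $\g$ and
on $\g/[\g,\g]$, and $[\Lie G,\Lie G]\subset\ad\g$.

A form $\beta$ is contact exactly when $\ad^*(\g)\beta+\C\beta=\g^*$. Hence $X$
is a single $\widehat G$-orbit, $Y$ is a single $G$-orbit, and $c$ is the
number of connected components of $Y(\R)$. If $N'$ denotes the number of
$G(\R)$-orbits on $Y(\R)$, then
\[
N\le N'\le c .
\]

Fix a real contact form $\alpha$ with Reeb vector $\xi$, and put
$\omega(x,y)=\alpha([x,y])$. Let $H\subset G$ be the stabilizer of $\C\alpha$,
and define the character $\mu$ of $H$ by $h\alpha=\mu(h)\alpha$. The stabilizer
$\widehat H$ of $\alpha$ in $\widehat G$ is isomorphic to $H$. Let
$f_0,\dots,f_z$ be the distinct complex irreducible factors of $P$, normalized
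by $f_j(\alpha)=1$. They are semi-invariants: for the linear Poisson bracket,
$\{x,f_j\}=\chi_j(x)f_j$, where $\chi_j\in\g^*$ vanishes on $[\g,\g]$.

\begin{proposition}\label{semi}
$(a)$ The pairs $(\deg f_j,\chi_j)$ are linearly independent.

$(b)$ The vectors $\eta_j=d_\alpha f_j\in\g$ satisfy
$\omega(x,\eta_j)=\chi_j(x)$ and $\omega(\eta_i,\eta_j)=0$.

$(c)$ Every character of $\widehat H$ extends to $\widehat G$. The characters of
$\widehat G$ trivial on $\widehat H$ are the functions $g\mapsto f(g\alpha)$,
where $f$ is a Laurent monomial in the $f_j$.
\end{proposition}

\begin{proof}
A linear relation between the pairs gives the same relation between the forms
$d\log f_j$ on $X$, and these are independent. This proves $(a)$. The first
formula in $(b)$ is the definition of $\chi_j$. For $i\ne j$, the polynomial
$\{f_i,f_j\}$ is divisible by $f_if_j$ and has smaller degree, so it is zero.

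For $(c)$ we use the fact that an invertible regular function on a connected
algebraic group is a multiple of a character \cite{Ro}. A character of
$\widehat H$ defines a line bundle on $X$, which is trivial because $X$ is open
in a vector space. A nowhere vanishing section gives the required extension.
Finally, the units of $\C[X]$ are the multiples of the Laurent monomials.
\end{proof}

\begin{corollary}\label{unique}
If $\gR$ is solvable and every $\ad x$, $x\in\gR$, has purely imaginary
eigenvalues, then $c=1$. In particular \cite{KGM,MW}, if $\gR$ is nilpotent with
center $\R v$, then $\beta$ is contact if and only if $\beta(v)\neq0$, and
contact forms with the same value at $v$ are conjugate.
\end{corollary}

\begin{proof}
Each $f_j\bar f_j$ has weight zero. By $(a)$, the $f_j$ form a single orbit
under $\sigma$. By Lie's theorem some $v\in\g$ spans an ideal. This $v$ is a
semi-invariant, so it has no zero on $X$ and it divides $P$. Thus
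$Y(\R)=\{v\ne0\}$, which is connected.
\end{proof}

If $\ad^*(x)\alpha\in\C\alpha$, evaluation at $\xi$ shows that $x\in\C\xi$. So
$\Lie H\cap\ad\g=\C\ad\xi$, and $H^0$ is solvable. By \cite{Mo} there are Levi
decompositions $G=R\ltimes U$ and $H=K\ltimes R_u(H)$, defined over $\R$, with
$K\subset R$. The group $K^0$ is a torus. Put $S=[R,R]$. Its Lie algebra is
identified by $\ad$ with an $R$-stable Levi subalgebra $\s$ of $\g$. Since $P$
is $S$-invariant,
\begin{equation}\label{mu}
\mu^{n+1}=1\quad\text{on }K\cap S .
\end{equation}

Set $\epsilon=1$ if $\xi\in\s$, and $\epsilon=0$ otherwise. If $\epsilon=0$,
then $K\cap S$ is finite, so $K^0$ is central in $K$. Suppose $\epsilon=1$.
Then $\xi$ is not nilpotent, since a relation $\xi=[x,\xi]$ would give
$\alpha(\xi)=0$. So $T_\xi=(H\cap S)^0$ is a one-dimensional torus, normal in
$H$ and contained in $K$. As $h\xi=\mu(h)^{-1}\xi$, we have
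$\mu(H)\subset\{\pm1\}$, and $h$ acts on $T_\xi$ by $t\mapsto t^{\mu(h)}$. In
both cases $K\cap\ker\mu$ centralizes $K^0$.

For a simple factor $S_i$ of $S$ of type $A_1$, let $\pi_i:G\to PGL_2$ be the
projection. For a set $I$ of such factors, let $S_I$ be their product. A
subgroup of $PGL_2$ is \emph{polyhedral} if it is tetrahedral, octahedral or
icosahedral. Its nontrivial normal subgroups are then Klein four-groups or
polyhedral groups.

\begin{proposition}\label{poly}
If $\pi_i(K)$ is polyhedral for all $i\in I$, then
$K\cap Z(R)S_I\subset Z(R)$.
\end{proposition}

\begin{proof}
Suppose that the normal subgroup $K'=K\cap Z(R)S_I$ of $K$ is not central in
$R$. Let $J$ be the set of $i\in I$ with $\pi_i(K')\ne1$. Then $[K',K]$ is a
finite subgroup of $S_J$ which fixes $\alpha$, and its projections are Klein or
polyhedral. Since $H^0$ is solvable, this contradicts the following claim,
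applied to $\widehat G$ acting on $\g^*$.

\emph{Let a connected linear algebraic group $B$ act affinely on $V$ with an
open orbit $Bx$. Let $S'\neq1$ be a connected normal subgroup of $B/R_u(B)$,
isogenous to a product of copies of $SL_2$. Suppose that a finite subgroup
$\Delta\subset B_x$ maps into $S'$, with Klein or polyhedral projection to each
adjoint simple factor. Then $B_x^0$ is not solvable.}

We use induction on $\dim V$, the case of a point being clear. Choose an
equivariant affine quotient $V'$ of $V$ with irreducible linear part, and let
$x'$ be the image of $x$. The group $B_{x'}^0$ has an open orbit in the fibre
through $x$, so it suffices to check the hypotheses for it. The group $R_u(B)$
acts on $V'$ by translations, either transitively or trivially. In the first
case $B_{x'}$ is connected and has the same reductive quotient as $B$, and we
are done.

In the second case we may take the action on $V'$ to be linear. We may also
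assume that $S'$ acts nontrivially. Passing to covers, write $V'=M\otimes W$,
where $M=\bigotimes_{i=1}^j\operatorname{Sym}^{m_i}\C^2$ with $m_i\ge1$ is an
$S'$-module, and the centralizer of $S'$ acts on $W$. We lift $\Delta$ to the
cover of $S'$. Then $0\ne x'\in M^\Delta\otimes W$. This subspace is stable
under the centralizer and the orbit of $x'$ is open, so
\[
\dim(M/M^\Delta)\cdot\dim W\le3j .
\]
The projection of $\Delta$ to the first $SL_2$ contains the quaternion group of
order $8$. Each irreducible character of that group has multiplicity at most
$(m_1+1)/2$ in $\operatorname{Sym}^{m_1}\C^2$. Hence
$\dim M^\Delta\le\frac12\dim M$, and $\dim M\le3j$ if $\dim W\ge2$. If
$\dim W=1$, openness of the orbit gives $\dim M\le3j+1$. Denoting the factors by
their dimensions, $M$ is therefore one of
\[
2,\quad3,\quad4,\quad2\otimes3,\quad2\otimes2\otimes2,\quad2\otimes2 .
\]
In the first three cases the quaternion group fixes no nonzero vector. In the
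fourth, $M^\Delta=0$ because $\C^2$ is irreducible under $\Delta$, while
$\operatorname{Sym}^2\C^2$ has no irreducible constituent of dimension $2$. In
the fifth, a nonzero fixed vector is a pencil of $2\times2$ matrices. Its
determinant is a $\Delta$-invariant binary quadratic form, hence zero. So the
matrices have a common kernel or a common image, and this is a $\Delta$-stable
line, which is impossible.

Thus $M=2\otimes2$, and $x'=e\otimes x''$ with $e$ an invertible matrix and
$x''\in W$. The stabilizer of $x'$ in $S'$ is the product of a diagonal $SL_2$
and the remaining factors. It is connected, it is normal in the stabilizer of
$x'$ in $B/R_u(B)$, and it contains the image of $\Delta$. So the hypotheses
hold for $B^0_{x'}$.
\end{proof}

\section{Real contact structures}

\subsection{Galois cohomology (basic definitions and results)}

Let $B$ be a complex linear algebraic group with an antiholomorphic involution
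$\tau$. We view $H^1(\tau,B)$ as the set of $B$-conjugacy classes of involutions
in the coset $B\tau$, and write $h_\tau(B)$ for its cardinality. Let $B'$ be a
closed $\tau$-stable subgroup. We use the following facts; for the first two see
\cite{BS,Se}.

\begin{enumerate}
\item[(F1)] The $B(\R)$-orbits on $(B/B')(\R)$ correspond to the classes of
$H^1(\tau,B')$ which become trivial in $H^1(\tau,B)$. The point $gB'$ has the
cocycle $g^{-1}\tau(g)$. Replacing a group by a $\tau$-stable Levi subgroup does
not change its $H^1$.

\item[(F2)] If $B'$ is normal, the fibre of $H^1(\tau,B)\to H^1(\tau,B/B')$
through the class of an involution $\tau'$ has at most $h_{\tau'}(B')$ elements.

\item[(F3)] If $B'$ has finite odd index, then $H^1(\tau,B')\to H^1(\tau,B)$ is
onto. Indeed, every involution in $B\tau$ fixes a point of $B/B'$.

\item[(F4)] If $B$ is diagonalizable, with $2$-torsion subgroup $B[2]$, then
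$h_\tau(B)\le|B[2]^\tau|$. This bound can be halved if $B$ contains a nontrivial
split torus. Indeed, the cocycles form an abelian Lie group with $2$-torsion
$B[2]^\tau$, the coboundaries contain its squares, and a split torus contributes
a circle to it.

\item[(F5)] If $B$ is finite, Burnside's formula shows that $h_\tau(B)$ is at
most the number of conjugacy classes of $B$. This number is at most $\frac58|B|$
if $B$ is not abelian \cite{Gu}.

\item[(F6)] Let $\tau$ act on $PGL_2$ and stabilize a dihedral $2$-group $B$ of
order at least $4$. Then at most three classes of $H^1(\tau,B)$ become trivial
in $H^1(\tau,PGL_2)$. Indeed, choose a compact form $SO_3$ stable under $B$ and
$\tau$, and let $\tau$ act on it as $\theta\in SO_3$. The classes correspond to
the $B$-classes of elements of order at most $2$ in $B\theta$. The identity
gives the compact real form and the involutions give the split one. The dihedral
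$2$-group $\langle B,\theta\rangle$ has three classes of involutions, and those
lying in $B\theta$ are single $B$-classes.
\end{enumerate}

We also use two classical theorems. A finite $2$-group of holomorphic or
antiholomorphic automorphisms of a connected reductive group stabilizes a
maximal torus (\cite{BM}, applied to the underlying real Lie algebra). The real
points of a simply connected semisimple algebraic group form a connected Lie
group (Cartan; see \cite[\S7.2]{PR}).

\subsection{A dimension inequality}

Choose a $\sigma$-stable group $\Gamma$ with $K^0\subset\Gamma\subset K$ such
that $\Gamma/K^0$ is a Sylow $2$-subgroup of $K/K^0$. Put
\[
\Gamma_0=\Gamma\cap\ker\mu,\qquad\Gamma_S=\Gamma\cap S,\qquad
\Gamma_1=\Gamma_0\cap S .
\]
The reductive group $C=Z_R(\Gamma_0)^0$ contains $K^0$, and
$\Gamma\rtimes\langle\sigma\rangle$ acts on $Z_C(K^0)$ through a finite
$2$-group. So it stabilizes a maximal torus $T_0\supset K^0$ of $C$. For the
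same reason it stabilizes a maximal torus $T$ of the Levi subgroup $L=Z_R(T_0)$.
We have $\Gamma_0\subset L$ and $K^0\subset Z(L)$, and $\Gamma_0$ fixes no
nonzero vector of $\Lie[L,L]$. Let $A=\Gamma_0\cap Z(L)$. We need the following
integers.

\begin{itemize}
\item $r$ is the rank of $S$, and $2\nu=\dim R-\dim L$.
\item $\Phi$ is the root system of $L$, $\ell$ is its rank, and $2^w$ is the
order of a Sylow $2$-subgroup of its Weyl group.
\item $q$ is the number of simple factors of $S$ of type $A_1$ contained in $L$.
\item $2^s=|A[2]|$.
\item $\iota=1$ if $\mu(\Gamma)\neq1$, and $\iota=0$ otherwise.
\item $\delta=1$ if $\mu(\Gamma_S)$ has even order, and $\delta=0$ otherwise.
\end{itemize}

By (\ref{mu}), $\delta=1$ forces $n$ to be odd. It also forces $\iota=1$ and
$S\ne1$.

\begin{proposition}\label{dim}
If $\g$ has no simple ideal, then $n+\epsilon\ge z+s+r+\nu+|\Phi|$.
\end{proposition}

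\begin{proof}
The group $\Gamma_0$ preserves the symplectic form $\omega$ on $D=\g/\C\xi$. By
Proposition \ref{semi}, we can choose $z$ of the vectors $\eta_j$ whose $\chi_j$
are independent. They span an isotropic space $\mathfrak e$ fixed by $\Gamma_0$.
Since $\g=\g^R+[\g,\g]$, some $z$-dimensional space $\mathfrak f\subset\g^R$ is
dual to $\mathfrak e$ under $\omega$. Then $F=\mathfrak e\oplus\mathfrak f$ is
nondegenerate of dimension $2z$. It is fixed by $\Gamma_0$ and orthogonal to
$\s$.

The Killing form identifies $\alpha|_\s$ with a vector $u\in\s\cap\Lie C$, which
lies in a Borel subalgebra of $\Lie C$. Conjugating $T_0$ in $C$ changes neither
$A$ nor the integers above, so for this proof we may assume that this Borel
subalgebra contains $\Lie T_0$. A generic dominant cocharacter of $T_0$ then
defines a parabolic subalgebra
$\mathfrak p=(\s\cap\Lie L)\oplus\mathfrak n^+$ of $\s$ with
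$u\in\Lie T_0+\mathfrak n^+$. Hence $\alpha([\mathfrak p,\mathfrak p])=0$. The
image $\bar{\mathfrak p}$ of $\mathfrak p$ in $D$ is isotropic, of dimension
$r+\nu+|\Phi|-\epsilon$. As $\Gamma_0$-modules,
\begin{equation}\label{dec}
D\cong F\oplus\bar{\mathfrak p}\oplus\bar{\mathfrak p}^*\oplus\mathfrak m,
\end{equation}
where $\mathfrak m$ is symplectic.

Suppose that $\gamma\in A[2]$ acts trivially on $\mathfrak m$. By (\ref{dec}),
its $(-1)$-eigenspace in $\g$ has twice the dimension of the one in
$\mathfrak n^+$. The same holds for its $(-1)$-eigenspace in $\s$. So $\gamma$
acts trivially on the radical of $\g$. The kernel of $R$ on the radical contains
no simple factor, because $\g$ has no simple ideal. It is therefore central, so
it also acts trivially on $\s$. Thus $\gamma=1$. The action of $A[2]$ on
$\mathfrak m$ is faithful and symplectic, whence $\dim\mathfrak m\ge2s$.
\end{proof}

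\subsection{Two upper bounds}

Put
\[
a=\iota+w+\ell+s,\qquad b=z+\delta+(w-q)+r .
\]

\begin{proposition}\label{bounds}
We have $N'\le2^a$ and $c\le2^b$.
\end{proposition}

\begin{proof}
By (F1) and (F3), $N'\le h_\sigma(\Gamma)$. Apply (F2) to the series
\begin{equation}\label{ser}
\Gamma\supset\Gamma_0\supset\Gamma_0\cap T\supset A\supset1 .
\end{equation}
Its quotients are a subgroup of $\C^*$, a $2$-subgroup of the Weyl group of $L$,
a subgroup of the torus $T/Z(L)$, and $A$. By (F4) they contribute at most
$2^\iota$, $2^w$, $2^\ell$ and $2^s$. This is the first bound.

For the second, let a tilde denote the preimage in the simply connected cover
$\widetilde S$ of $S$. By Proposition \ref{semi}$(c)$, the torus $Q=G/SUH$ has
dimension $z$. So $Q(\R)$ has at most $2^z$ components, and at most $2^{z-1}$ if
$Q$ is not split. Each component of $Y(\R)$ maps onto a component of $Q(\R)$.
Each fibre of $Y\to Q$ is an orbit of $\widetilde S\ltimes U$, a group whose
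real points are connected. If $y$ is a real point of the fibre, we may take its
cocycle in $\Gamma$. The stabilizer of $y$ in $\widetilde S\ltimes U$ then has
Levi subgroup isomorphic to $\widetilde{K\cap S}$, with the real structure given
by an involution $\tau\in\Gamma\sigma$. As $\Gamma_S$ has odd index in
$K\cap S$, (F1) and (F3) give
\begin{equation}\label{b1}
c\le|\pi_0Q(\R)|\cdot\max_\tau h_\tau(\widetilde\Gamma_S).
\end{equation}
The same argument applies to $\widehat G$ and the map $(f_0,\dots,f_z)$ on $X$.
It gives the following statement, needed later:
\begin{equation}\label{b2}
\parbox{0.8\textwidth}{at most $\max_\tau h_\tau(\widetilde\Gamma_1)$ components
of $X(\R)$ give prescribed signs to the real $f_j$.}
\end{equation}
The cyclic group $\Gamma_S/\Gamma_1$ contributes at most $2^\delta$. So it
remains to prove
\begin{equation}\label{b3}
h_\tau(\widetilde\Gamma_1)\le2^{w-q+r}.
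\end{equation}

Let $S_i\subset L$ be a simple factor of $S$ of type $A_1$. The group $\pi_i(K)$
is finite, and the $2$-group $\pi_i(\Gamma_0)$ fixes no nonzero vector of
$\mathfrak{sl}_2$. So $\pi_i(K)$ is either polyhedral, or dihedral of order
divisible by $4$. In the dihedral case, its characters extend to $\widehat G$ by
Proposition \ref{semi}$(c)$, and so they vanish on $\Gamma_1$. Thus
$\pi_i(\Gamma_1)$ lies in the $2$-part of the commutator subgroup of $\pi_i(K)$.
This is the commutator subgroup of $\pi_i(\Gamma)$, and it is contained in
$\pi_i(T)$.

Let $I$ be the set of these $q$ factors for which $\pi_i(K)$ is polyhedral, and
write $\widetilde S=\widetilde S'\times\widetilde S_I$. The image of
$\widetilde\Gamma_1$ in $\widetilde S'$ is an extension of a $2$-subgroup of the
Weyl group by a subgroup of a torus of rank $r-|I|$. By the last paragraph this
$2$-subgroup has order at most $2^{w-q}$. By Proposition \ref{poly}, the kernel
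$\widetilde\Gamma_1\cap\widetilde S_I$ lies in the center of $\widetilde S_I$,
which has order $2^{|I|}$. Now (F2) and (F4) give (\ref{b3}).
\end{proof}

If $\g$ has no simple ideal, Proposition \ref{dim} gives
\begin{equation}\label{sum}
a+b\le n+\iota+\delta+\epsilon-\varsigma,\qquad\text{where}\quad
\varsigma=\nu+|\Phi|-\ell-2w+q .
\end{equation}
For an irreducible root system, $|\Phi|-\ell-2w$ equals $-1$ in type $A_1$ and
$0$ in type $B_2$, and is at least $2$ otherwise. Indeed, it is $2$ for $A_2$
and $6$ for $G_2$. In rank at least $3$ one uses $w\le\ell$ in type $A$ and
$w\le2\ell-1$ in the other types.

The number $\varsigma$ is a sum over the simple factors $S_i$ of $S$. A factor
contained in $L$ contributes $0$ in types $A_1$ and $B_2$, and at least $2$
otherwise. A factor of rank $r_i$ not contained in $L$ adds at least $r_i$ to
$\nu$, and contains at most $r_i-1$ components of $\Phi$ of type $A_1$. So it
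contributes at least $1$. Equality requires $S_i$ to have $2r_i-1$ positive
roots. Then either $S_i$ has type $A_1$, or it has type $A_2$ and $L\cap S_i$
has semisimple rank $1$.

If $\epsilon=1$, then $T_\xi\subset S\cap Z(L)$, so $L\neq R$. Therefore
$\varsigma\ge\epsilon$ in all cases, and
\begin{equation}\label{sum2}
a+b\le n+\iota+\delta .
\end{equation}

\subsection{The borderline cases}

\begin{proposition}\label{border}
Suppose that $\g$ is not solvable and has no simple ideal, that $n+\iota=2k$,
and that $\epsilon\le\iota$. Then $N'\le\frac34\,2^k$.
\end{proposition}

\begin{proof}
Say that $a$ \emph{improves} if $N'\le\frac342^a$, and likewise for $b$. By
(\ref{sum2}), $a+b\le2k+\delta$. So the conclusion holds in each of the
following situations: both $a$ and $b$ improve; one of them improves and
$a+b\le2k$; or $a+b<2k$.

\emph{The case $\epsilon=1$.} Here $\Gamma/\Gamma_0=\{\pm1\}$, and the elements
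with $\mu=-1$ invert $T_\xi$. So $T_\xi$ is split for the involutions in one of
the two cosets of $\Gamma_0$ in $\Gamma\sigma$. Since $T_\xi\subset A$, (F4)
halves the contribution of that coset, and $a$ improves. If $\delta=0$ we are
done. If $\delta=1$, apply the same argument to $\Gamma_S/\Gamma_1$ and to the
torus in $\widetilde S'$, which contains the image of $\widetilde T_\xi^{\,0}$.
It shows that $b$ improves too.

From now on $\epsilon=0$. We first note the following.

$(*)$ \emph{If $\delta=1$, and some $\sigma$-stable factor $S_i$ of type $A_1$
has $\pi_i(K)$ finite dihedral of order divisible by $4$, then $b$ improves.}

By (\ref{b2}) and (\ref{b3}), it suffices to show that the real $f_j$ take at
most $\frac342^{z+1}$ sign patterns on $X(\R)$. We may assume that all the $f_j$
are real. Take two independent characters of order $2$ of $\pi_i(K)$, and extend
them to characters $\psi_1,\psi_2$ of $\widehat G$. Then
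$\psi_m(g)^2=F_m(g\alpha)$ for Laurent monomials $F_1,F_2$, which are
independent modulo squares. Since $\psi_m^2$ is defined over $\R$, so is
$\psi_m$. At a real point $g\alpha$, the sign of $F_m$ is therefore
$\psi_m(g^{-1}\sigma(g))$. By (F6) applied to $\pi_i(\Gamma)$, the pair of signs
of $F_1,F_2$ takes at most three values. This proves $(*)$.

If $\varsigma\ge2$, then $a+b<2k$. If $\Phi$ has a component of type $B_2$, the
Sylow $2$-subgroups of the Weyl groups used in Proposition \ref{bounds} are not
abelian. By (F5), each of their subgroups contributes at most $\frac58$ of the
bound used there, so both $a$ and $b$ improve. We may thus assume that
$\varsigma\le1$ and that $\Phi$ has no such component. Then every simple factor
of $S$, with at most one exception, has type $A_1$ and lies in $L$.

\emph{The case $q\ge1$.} Let $S_i\subset L$ be a factor of type $A_1$. Suppose
that $\sigma$ moves it. Then every $\tau\in\Gamma\sigma$ acts nontrivially on
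the $2$-torsion of $T/Z(L)$. It also acts nontrivially on the $2$-torsion of the
torus of $\widetilde S'$, or on the center of $\widetilde S_I$. By (F4) both $a$
and $b$ improve.

Suppose that $S_i$ is $\sigma$-stable. By (F6), the real points give at most
three classes in $H^1(\sigma,\pi_i(\Gamma))$. Intersecting (\ref{ser}) with
$\ker\pi_i$ lowers both $w$ and $\ell$ by one. So $N'\le3\cdot2^{a-2}$, and $a$
improves. We are done unless $a+b=2k+1$, in which case $\delta=1$,
$\varsigma=0$ and $L=R$. If $\pi_i(K)$ is dihedral, then $b$ improves by $(*)$.
If it is polyhedral, Proposition \ref{poly} embeds $\Gamma_0/A$ in the product
of the other adjoint factors. Then $N'\le2^{a-2}$, and $(a-2)+b<2k$.

\emph{The case $q=0$.} Now $S$ is simple, $\varsigma=1$ and
$a+b\le2k-1+\delta$. We may assume that $\delta=1$, and it suffices to improve
$b$. If $S$ has type $A_2$, then $L$ is its own normalizer in $R$, so
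$\Gamma\subset L$. Then $h_\tau(\widetilde\Gamma_S)\le2^{w+r}$, and (\ref{b1})
gives $c\le2^{b-1}$.

Let $S=S_1$ have type $A_1$, so that $b=z+2$. If $\pi_1(\Gamma)$ lies in a
torus, then $h_\tau(\widetilde\Gamma_S)\le2$, and again $c\le2^{b-1}$.
Otherwise, since $K^0$ is central in $K$, the group $\pi_1(K)$ is finite with a
noncyclic Sylow $2$-subgroup. It is not polyhedral, by Proposition \ref{poly}.
So $(*)$ applies.
\end{proof}

\begin{proposition}\label{solv}
If $\g$ is solvable, then $N\le2^{\lfloor n/2\rfloor}$. If moreover
$\gR=\R\times\g'$ with $\g'\ne0$, then $N\le2^{\lfloor(n-1)/2\rfloor}$.
\end{proposition}

\begin{proof}
Here $R=T$, $A=\Gamma_0$, $a=\iota+s$, $b=z$ and $z+s\le n$.

We begin with the second assertion. In that case $\xi$ is central, so $\iota=0$.
Let $v$ span an ideal of the complexification of $\g'$. Both $\xi$ and $v$
divide $P$. If $\C v$ is not real, then $Q$ is not split and $c\le2^{z-1}$. If
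$v$ is real, the automorphism $(-1,\mathrm{id})$ of $\R\times\g'$ changes the
sign of $v/\xi$, so it moves every component of $Y(\R)$. In both cases
$N\le\min(2^s,2^{z-1})$, as required.

The first assertion follows from Proposition \ref{bounds}, except when
\[
n=2k-1,\quad z=k,\quad s=k-1,\quad\iota=1,\quad N'>2^{k-1}.
\]
Assume this. By (\ref{b1}), the torus $Q=T/K$ is split and $c\le2^k$. It
suffices to find an automorphism which moves every component of $Y(\R)$.

By (F4), the group $E=\Gamma[2]$ has order $2^k$ and consists of real
automorphisms. In particular $\mu|_E\ne1$. In (\ref{dec}), $\mathfrak m$ has
dimension $2s$, so it is a sum of $s$ planes on which $A[2]$ acts by independent
characters. The form $\omega$ pairs the $E$-eigenspaces of characters $\psi$ and
$\psi\mu$, and $\xi$ has character $\mu$. The eigenspace decomposition under $E$
is therefore
\[
\gR=\g_1\oplus V\oplus\bigoplus_{i=1}^s(\R x_i\oplus\R y_i),\qquad
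\dim\g_1=z,\quad\dim V=z+1 .
\]
The characters are $1,\mu,\psi_i,\psi_i\mu$, where $\mu,\psi_1,\dots,\psi_s$ are
independent. The complexification of $\g_1$ is $\mathfrak f$, so $T$ fixes
$\g_1$. The other summands lie in the nilpotent ideal $[\g,\g]$.

The form $\alpha$ is supported on $V$, and the $T$-orbit of $\C\alpha$ has
dimension $z$. So $T$ has $z+1$ distinct weights on $V$. Their differences are
characters of the split torus $Q$, so the weights are real. Let $v_0,\dots,v_z$
be real weight vectors. The space $\g_1$ acts diagonally on the vectors
$v_j,x_i,y_i$. An element of $[V,V]\subset\g_1$ acts nilpotently, so it kills
$V$. It then lies in the radical of $\omega$, and is zero.

By the $E$-grading, the only other possible brackets are $[x_i,y_i]\in V$,
$[V,x_i]\subset\R y_i$ and $[V,y_i]\subset\R x_i$. The first is a nonzero
multiple of one basis vector $v_{i^+}$. By nilpotency, at most one of the other
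two is nonzero, say $[V,x_i]$. In that case exactly one basis vector $v_{i^-}$
has $[v_{i^-},x_i]\neq0$, and we join $i^-$ to $i^+$ by an edge.

The resulting graph has $z+1$ vertices and at most $z-1$ edges, so it is
disconnected. Choose signs $e_j$, constant on its components but not all equal.
Then
\[
v_j\mapsto e_jv_j,\qquad x_i\mapsto x_i,\qquad y_i\mapsto e_{i^+}y_i,
\]
together with the identity on $\g_1$, is an automorphism. The vector $v_{i^+}$
is a multiple of $[x_i,[v_{i^-},x_i]]$, so it lies deeper than $v_{i^-}$ in the
descending central series of $[\g,\g]$. Hence each component of the graph has a
vertex $j$ which is not of the form $i^-$. For such $j$, the line $\R v_j$ is an
ideal, and $v_j$ has no zero on $X$. Our automorphism changes the sign of a
quotient of two such $v_j$, so it moves every component of $Y(\R)$.
\end{proof}

\subsection{Lie algebras with many contact structures}

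For $1\le i\le m$, let $i^+$ be the even one and $i^-$ the odd one of the
integers $i-1,i$. Let $\mathfrak n_m$ be the nilpotent Lie algebra with basis
$v_0,\dots,v_m$, $x_1,y_1,\dots,x_m,y_m$ and brackets
\[
[v_{i^-},x_i]=y_i,\qquad[x_i,y_i]=v_{i^+}.
\]
Let $\mathfrak t=\R^{m+1}$, with coordinates $\lambda_0,\dots,\lambda_m$, act on
$v_j,x_i,y_i$ with the weights $\lambda_j$,
$\frac12(\lambda_{i^+}-\lambda_{i^-})$, $\frac12(\lambda_{i^+}+\lambda_{i^-})$.
Define
\[
\mathfrak u_m=(\ker\lambda_0)\ltimes\mathfrak n_m,\qquad
\mathfrak j_m=(\mathfrak t\times\mathfrak{sl}_2(\R))\ltimes
(\mathfrak n_m+\R p_1+\R p_2).
\]
In $\mathfrak j_m$ we set $[p_1,p_2]=v_0$. The plane $\langle p_1,p_2\rangle$
has weight $\lambda_0/2$ and is the standard module of $\mathfrak{sl}_2(\R)$,
which acts trivially on $\mathfrak n_m$. The dimensions are $4m+1$ and $4m+7$.
We write $\mathfrak{aff}(\R)$ for the nonabelian Lie algebra of dimension $2$.

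\begin{proposition}\label{ex}
We have $N(\mathfrak u_m)\ge2^m$,
$N(\mathfrak u_m\times\mathfrak{aff}(\R))\ge2^m$ and
$N(\mathfrak j_m)\ge3\cdot2^m$.
\end{proposition}

\begin{proof}
We treat $\mathfrak j_m$ first. To $\beta\in\mathfrak{sl}_2(\R)^*$ associate the
quadratic form $\beta^\sharp(p)=\beta(p\otimes\det(p,\cdot))$ on
$\langle p_1,p_2\rangle$. Consider the forms
\[
\alpha=v_0^*+e_1v_1^*+\dots+e_mv_m^*+\beta,\qquad e_j=\pm1,
\]
with $\beta^\sharp$ nondegenerate. The form $d\alpha$ pairs $\mathfrak t$ with
the $v_j$, $x_i$ with $y_i$, and $p_1$ with $p_2$. Its radical is the Reeb line
of $\beta$, so $\alpha$ is contact. We show that the $e_j$ and the signature of
$\beta^\sharp$ are invariants.

Suppose that $\alpha'\circ\varphi=\kappa\alpha$ for two such forms, an
automorphism $\varphi$ and a scalar $\kappa$. Let $\mathfrak n$ be the
nilradical. The Cartan subalgebras of the radical are conjugate under
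$\exp\ad\mathfrak n$. So $\varphi=u\psi$, where $u\in\exp\ad\mathfrak n$ and
$\psi(\mathfrak t)=\mathfrak t$. Then $\psi$ preserves $\mathfrak{sl}_2(\R)$ and
permutes the weight spaces. It preserves the only weight plane
$\langle p_1,p_2\rangle$ in $\mathfrak n$, hence also the line $\R v_0$.

The weight lines in $\mathfrak n$ are of four kinds. The even $v_j$ are central
in $\mathfrak n$. The $y_i$ are noncentral and lie in
$[\mathfrak n,\mathfrak n]$. The $x_i$ satisfy $(\ad x_i)^2\mathfrak n\ne0$. The
remaining lines are spanned by the odd $v_j$. So $\psi$ induces an automorphism
of the path $0,1,\dots,m$ which fixes $0$, and therefore it preserves every
weight line. Write $\psi v_j=\kappa_jv_j$. Since
$v_{i^+}=[x_i,[v_{i^-},x_i]]$, all the $\kappa_j$ have the same sign.

The form $\alpha'\circ u=\kappa\,\alpha\circ\psi^{-1}$ vanishes on the $y_i$ and
on $p_1,p_2$. Write $u=\exp\ad(\sum t_ix_i+p)\exp\ad y$, with
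$p\in\langle p_1,p_2\rangle$ and $y$ in the abelian ideal spanned by the $v_j$
and $y_i$. Then $uy_i=y_i+t_iv_{i^+}$ and $up_l=p_l+[p,p_l]$, so $t_i=0$ and
$p=0$. Thus $u$ fixes the $v_j$ and $\mathfrak{sl}_2(\R)$, and on these we have
$\alpha'\circ\psi=\kappa\alpha$. This gives $\kappa=\kappa_0$ and $e_j'=e_j$. On
$\langle p_1,p_2\rangle$, $\psi$ is a matrix $g$ of determinant $\kappa$, and on
$\mathfrak{sl}_2(\R)$ it is conjugation by $g$. So
$\beta'^\sharp\circ g=\kappa^2\beta^\sharp$, and the signatures agree. We obtain
$3\cdot2^m$ classes.

For $\mathfrak u_m$ with $m\ge1$, omit $\beta$, $p_1$ and $p_2$. The Cartan
subalgebra is now $\ker\lambda_0\oplus\R v_0$, the nonzero weights are still
distinct, and $\psi$ preserves $\R v_0$ because it is the center. The rest of
the argument is unchanged. For $\mathfrak u_m\times\mathfrak{aff}(\R)$, add to
$\alpha$ the dual of a weight vector of $\mathfrak{aff}(\R)$. Its line is the
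only weight line which is central in $\mathfrak n$ and not contained in
$[\mathfrak n,\mathfrak n]$, so the argument applies again. For $m=0$ there is
nothing to prove.
\end{proof}

\subsection{Classes of contacto-isomorphisms}

\begin{theorem}\label{main}
Let $\gR$ be the Lie algebra of a connected Lie group of dimension $2n+1$.

$(a)$ The left invariant contact structures fall into at most $2^n$ conjugacy
classes.

$(b)$ They fall into at most $N_n$ isomorphism classes, where $N_n=2^{n/2}$ for
$n$ even, $N_1=2$, and $N_n=3\cdot2^{(n-3)/2}$ for odd $n\ge3$.

$(c)$ If the group is solvable, they fall into at most $2^{\lfloor n/2\rfloor}$
isomorphism classes.

Each of the three bounds is attained for every $n$.
\end{theorem}

\begin{proof}
Part $(c)$ is Proposition \ref{solv}. For $(a)$ and $(b)$, suppose first that
$\g$ has no simple ideal.

By (\ref{sum}), $b\le n+\delta+\epsilon-\varsigma-\ell-s$. If $\delta=0$, then
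$b\le n$ because $\varsigma\ge\epsilon$. If $\delta=\epsilon=1$, then
$\varsigma\ge1$ and $s\ge1$. If $\delta=1$ and $\epsilon=0$, then $S\ne1$, so
$\varsigma+\ell\ge1$. In all cases $c\le2^b\le2^n$.

If $n$ is even, then $\delta=0$ and $a+b\le n+1$, so $N\le2^{n/2}$. For any $n$,
if $\iota=0$ then $a+b\le n$, so that
\begin{equation}\label{iota}
N'\le2^{\lfloor n/2\rfloor}\qquad(\iota=0).
\end{equation}
If $n=2k-1$ and $\iota=1$, Propositions \ref{border} and \ref{solv} give
$N\le\frac342^k=3\cdot2^{(n-3)/2}$. So $N\le N_n$ in all these cases.

Now suppose that $\g$ has a simple ideal. The sum of the simple ideals is a
direct factor, on which the radical of $\omega$ has dimension at least the rank.
So $\gR=\s_1\times\g'$, where $\s_1$ is $\mathfrak{sl}_2(\R)$ or
$\mathfrak{su}_2$. The contact forms are the sums $\alpha_1+\alpha'$ with
$\alpha_1$ contact and $d\alpha'$ nondegenerate. The algebra
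$\g''=\R\times\g'$ is contact of dimension $2(n-1)+1$. It has no simple ideal,
and its Reeb vector is central, so it has $\iota=\epsilon=0$.

The form $\alpha_1$ is elliptic or hyperbolic. Each of the two types is
connected up to sign, and is a single orbit under $\operatorname{Aut}\s_1$ and
positive scalars. Hence $c(\gR)\le2c(\g'')\le2^n$. An automorphism of $\g''$
induces one of $\g'=\g''/\R$, and adding a closed form to $\alpha'$ does not
change its component. Hence also $N(\gR)\le2N(\g'')$. If $n$ is even or $n=1$,
then (\ref{iota}) for $\g''$ gives $N(\gR)\le N_n$. If $n=2k+1\ge3$, then
$N(\g'')\le\frac342^k$, by Proposition \ref{border} or by the second assertion
of Proposition \ref{solv}. So $N(\gR)\le3\cdot2^{k-1}=N_n$.

It remains to show that the bounds are attained. For
$\R\times\mathfrak{aff}(\R)^n$, the polynomial $P$ is a product of $n+1$
independent real linear forms, so $c=2^n$. The algebra $\mathfrak{sl}_2(\R)$ has
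$N=2$. The other cases are given by Proposition \ref{ex}: the algebras
$\mathfrak u_m$, $\mathfrak u_m\times\mathfrak{aff}(\R)$ and $\mathfrak j_m$
have $n=2m$, $2m+1$ and $2m+3$ respectively.
\end{proof}

\begin{remark}
$(a)$ In dimensions $3,5,7,9,11,13,15$, the largest numbers of isomorphism
classes are $2,2,3,4,6,8,12$.

$(b)$ In dimensions $4m+1$ the maximum is reached by a solvable group. In
dimensions $4m+3$ it never is.

$(c)$ The theorem concerns equivalence under automorphisms. We do not study
which of these structures are related by arbitrary diffeomorphisms.
\end{remark}

\section{Symplectic Lie algebras}

Contactization, as used in \cite{KGM}, transfers the result to even dimensions.
One has to fix the cohomology class, since the lists in \cite{KGM} show that the
symplectic forms on a given Lie algebra can have continuous moduli.

\begin{theorem}
Let $\mathfrak k$ be a real Lie algebra of dimension $2n$. The symplectic forms
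in a given class of $H^2(\mathfrak k,\R)$ fall into at most $2^n$ classes under
inner automorphisms, and into at most $2^{\lfloor n/2\rfloor}$ classes under
symplecto-isomorphism. Both bounds are attained for every $n$.
\end{theorem}

\begin{proof}
Let $\gR=\R\xi\oplus\mathfrak k$ be the central extension defined by one
symplectic form in the class. The symplectic forms in the class are exactly
those induced by $-d\alpha$, where $\alpha$ is a contact form on $\gR$ with
$\alpha(\xi)=1$. The group $G(\R)$ fixes $\xi$ and acts on $\mathfrak k$ by
automorphisms. Moreover $\g$ has no simple ideal, and $\iota=0$. So the bounds
follow from Theorem \ref{main}$(a)$ and from (\ref{iota}).

The first bound is attained by the exact forms on $\mathfrak{aff}(\R)^n$. For
the second, take the quotient of $\mathfrak u_m$ or of
$\mathfrak u_m\times\mathfrak{aff}(\R)$ by its center $\R v_0$. The $2^m$ contact
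forms of Proposition \ref{ex} induce cohomologous symplectic forms on it. A
symplecto-isomorphism between two of these would lift to a contacto-isomorphism
of the central extensions, which that proposition excludes.
\end{proof}

\end{document}
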